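\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\mb}{\mathbf}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Prep}{\operatorname{Prep}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\restrict}{\upharpoonright}

\title{Initial Segments of the Turing Degrees with Prescribed Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the principal ideals of the Turing degrees with a low top are, up to isomorphism, exactly the $\Sigma^0_3$-presentable bounded upper semilattices. This strengthens a theorem of Kjos-Hanssen, who placed the top below $\mb 0'$, and refutes his Lowness Conjecture. A nontrivial semilattice that has a $\Sigma^0_2(\mb c)$ presentation with decidable zero is realized with a top of jump $\mb c$ if $\mb c\ge\mb 0'$, and with a top below $\mb c$ if $\mb c$ is generalized high.
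\end{abstract}

\section{Introduction}

\subsection{Intuitive presentation of results}

Two sets of integers have the same Turing degree when each can be computed from the other. The degrees computable from a given degree $\mb g$ form an ordered structure $[\mb 0,\mb g]$ in which any two elements have a least upper bound. One may ask which structures arise in this way, and how the answer depends on the strength of $\mb g$. A standard measure of strength is the jump $\mb g'$, the degree of the halting problem for machines with oracle $\mb g$. The degrees with the least possible jump, $\mb 0'$, are called low.

Counting quantifiers shows that $\mb g'$ puts a bound on the complexity of $[\mb 0,\mb g]$. We prove that for low degrees every structure within this bound occurs. Under one extra hypothesis on the structure, we prove the same for every other value of the jump.

\subsection{Technical presentation of results}

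Lachlan and Lebeuf \cite{LL} realized every countable bounded upper semilattice (usl) as an ideal $[\mb 0,\mb g]$. Lerman \cite[Chapter XII]{Le} obtained $\mb g\le\mb 0'$ for $\mb 0''$-presentable usls, and Kjos-Hanssen \cite{K02} did so for all $\Sigma^0_3$-presentable usls. For $\mb c\ge\mb 0''$ he also realized the $\Sigma^0_2(\mb c)$-presentable usls below $\mb c$ \cite[Theorem 2.3]{K03}.

Less was obtained for low $\mb g$. Lerman \cite[XII.5.10]{Le} treated the $\mb 0'$-presentable usls, and Kjos-Hanssen \cite[Theorem 2.6]{K03} the $\Sigma^0_2$-presentable ones. The Lowness Conjecture \cite[Conjecture 2.7]{K03} says that for lattices one can go no further. Its unrelativized form is as follows: if $\mb c=\mb 0'$ or $\mb c\ge\mb 0''$, $\mb g\le\mb c$, $\mb g'=\mb g\vee\mb 0'$ and $[\mb 0,\mb g]$ is a lattice, then $[\mb 0,\mb g]$ is $\Sigma^0_1(\mb c)$-presentable. It was proposed as a route to rigidity above $\mb 0'$. A proof of full rigidity has since been announced \cite{OA}; we do not use it.

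We shall see in Theorem \ref{t:low} that \emph{every $\Sigma^0_3$-presentable usl is isomorphic to $[\mb 0,\mb g]$ for a low degree $\mb g$}. This is best possible, and it characterizes the principal ideals with low top whether or not they are lattices.

Next let $L$ be a nontrivial usl that has a $\Sigma^0_2(\mb c)$ presentation with decidable zero (see Section \ref{s:conv}). Any nontrivial finite or $\mb c'$-presentable usl will do. Then $L\cong[\mb 0,\mb g]$ for some $\mb g$ such that
\begin{itemize}
\item $\mb g'=\mb g\vee\mb 0'=\mb c$, provided that $\mb c\ge\mb 0'$ (Theorem \ref{t:jump});
\item $\mb g\le\mb c$, provided that $\mb c\in\mathrm{GH}_1$, that is, $\mb c'=(\mb c\vee\mb 0')'$ (Theorem \ref{t:high}).
\end{itemize}
For the two-element lattice these are theorems of Cooper \cite{Co} and Jockusch \cite{Jo} respectively. Lempp, Miller, Ng and Yu \cite{Mi} announced a simpler proof of Cooper's theorem, and Gabay \cite{Ga} inverted the double jump onto initial segments. Our results show that the Lowness Conjecture fails for every $\mb c$ to which it applies (Corollary \ref{c:conj}).

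We do not know whether the hypothesis of decidable zero can be dropped from Theorems \ref{t:jump} and \ref{t:high}. In particular we do not subsume Kjos-Hanssen's result for $\mb c\ge\mb 0''$, which has no such hypothesis but does not prescribe the jump.

The construction uses no lattice tables. The reductions between the degrees being built are enumerated as we go, instead of being truth-table reductions fixed in advance. This lets a jump requirement accept a computation that was found while a guess about $L$ of higher priority was suspended.

Several ingredients are borrowed. From \cite[Chapter XII]{Le} we take the idea of continuing the construction above the node where a splitting strategy is waiting, and the descent through a finite lattice when no splitting appears. The $\Pi^0_2$ check on each inequality of $L$ follows the $L$-trees of \cite{K02}. Jump requirements are met in the spirit of the full approximation method \cite{Co}. The use of the recursion theorem in Theorem \ref{t:high} is Jockusch's \cite{Jo}.

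\subsection{Conventions}\label{s:conv}

All usls are countable and have least and greatest elements. A \emph{$\Sigma^0_1(\mb a)$ presentation} of $L$ is a map from $\omega$ onto $L$, assigning \emph{names} to the elements, under which the order is r.e.\ in $\mb a$ and the join is given by an $\mb a$-recursive function. If the order is recursive in $\mb a$, then $L$ is \emph{$\mb a$-presentable}. For presentations, $\Sigma^0_{n+1}(\mb a)$ means $\Sigma^0_1(\mb a^{(n)})$. A $\Sigma^0_2(\mb a)$ presentation has \emph{decidable zero} if the set of names of the least element is recursive in $\mb a'$.

The following facts are used only in the corollaries.
\begin{itemize}
\item[(F1)] $[\mb 0,\mb g]$ is $\Sigma^0_3(\mb g)$-presentable \cite[Lemma 2.2]{K03}.
\item[(F2)] If $[\mb 0,\mb g]$ is a lattice then $\mb g''=(\mb g\vee\mb 0')'$ \cite{JP}.
\item[(F3)] For each $U\subseteq\omega$ there is a nontrivial bounded lattice $L(U)$, presentable recursively in $U$, such that $U$ is r.e.\ in $\mb b$ whenever $L(U)$ is $\Sigma^0_1(\mb b)$-presentable. See \cite[\S5]{K09}, where the construction is credited to Slaman and builds on work of Shore.
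\end{itemize}
For finite sequences, $*$ is concatenation, $|\sigma|$ is length, $\subseteq$ is the initial segment relation, and $\sigma\mid\tau$ means that $\sigma$ and $\tau$ are incomparable. Extensions need not be proper.

\section{Semilattice representations}

\subsection{Entailment relations}

\begin{df}[Settings]
Fix a nontrivial usl $L$ and a map from $\omega$ to $L$ under which the number $0$ names the greatest element. For finite $D\subseteq\omega$, write $D\vdash j$ if the element named $j$ is below the join of the elements named in $D$. The empty join is the least element. We work in one of three settings, with $R$ a recursive relation.

In \emph{Setting I}, every element has a name, and
\[ D\vdash j\iff\exists t\,\forall m\,\exists s\ R(D,j,t,m,s). \]
In \emph{Settings II and III}, exactly the nonzero elements have names, and for a fixed set $C$,
\[ D\vdash j\iff\exists t\,\forall m\ R(D,j,t,C\restrict m). \]
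A number $t$ for which the formula after $\exists t$ holds is a \emph{witness} for $(D,j)$. Settings II and III differ only in the way the construction is run.
\end{df}

\begin{lem}\label{l:settings}
A nontrivial $\Sigma^0_3$-presentable usl can be put in Setting I. A nontrivial usl that has a $\Sigma^0_2(\mb c)$ presentation with decidable zero can be put in Settings II and III, with any $C\in\mb c$.
\end{lem}
\begin{proof}
In the first case $\vdash$ is r.e.\ in $\mb 0''$, hence $\Sigma^0_3$. In the second, compose the presentation with a $\mb c'$-recursive enumeration of the names of nonzero elements. Then $\vdash$ is r.e.\ in $\mb c'$, hence $\Sigma^0_2(C)$. In either case we may arrange that $0$ names the top.
\end{proof}

\subsection{Fronts}

We shall build an infinite binary array $G$ whose $j$th row represents the element named $j$.

\begin{df}[Nodes]
A \emph{column} is an eventually constant function $\omega\to\{0,1\}$. The constant columns are written $0$ and $1$. For finite $b\subseteq\omega$, $\bar b$ is the column that is $0$ on $b$ and $1$ elsewhere. A \emph{node} is a finite sequence $\sigma$ of columns. Its $i$th \emph{row} $\sigma^{[i]}$ is the string $m\mapsto\sigma(m)(i)$. For finite $k\subseteq\omega$, $\sigma^{[k]}$ is the string of length $|\sigma|$ whose $m$th entry codes $\sigma(m)\restrict k$. The same notation applies to infinite sequences $G$ of columns. The \emph{agreement set} of two nodes is
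\[ A(\sigma,\tau)=\{i : \sigma^{[i]}\text{ and }\tau^{[i]}\text{ are comparable}\}. \]
It is finite or cofinite, and it can only shrink when $\sigma$ or $\tau$ is extended.
\end{df}

\begin{df}[Functionals]
A \emph{$k$-functional} is a recursive map $\Psi$ from nodes to $\omega^{<\omega}$ such that $\sigma^{[k]}\subseteq\tau^{[k]}$ implies $\Psi(\sigma)\subseteq\Psi(\tau)$. Put $\Psi(G)=\bigcup_n\Psi(G\restrict n)$. If $\Psi(G)$ is total then $\Psi(G)\le_T G^{[k]}$.

Let $\Phi_{e,D}(\sigma)$ be the longest string of length at most $|\sigma|$ whose entries are computed by the $e$th machine with oracle $\sigma^{[D]}$ within $|\sigma|$ steps. This is a $k$-functional for every finite $k\supseteq D$.
\end{df}

\begin{df}[Fronts]
A \emph{front} is a finite nonempty set of nodes of equal length. A front $X'$ is a \emph{lift} of $X$ if there is a bijection $x\mapsto x'$ from $X$ to $X'$ with $x\subseteq x'$ and $A(x',y')=A(x,y)$ for all $x,y\in X$. When a front is replaced by a lift, its members keep their names.
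\end{df}

\begin{lem}[Completion Lemma]\label{l:completion}
Let $Y$ be a front, $\emptyset\ne S\subseteq Y$, and $S'$ a lift of $S$. Then one can effectively find a lift $Y'\supseteq S'$ of $Y$, called the \emph{completion of $Y$ along $S'$}.
\end{lem}
\begin{proof}
For $x\in Y$ define $x'$, of the same length as the members of $S'$, row by row. If $i\in A(x,w)$ for some $w\in S$, row $i$ of $x'$ is row $i$ of $w'$. This does not depend on $w$, since $S'$ is a lift. Otherwise row $i$ of $x'$ is row $i$ of $x$ followed by zeros. The columns of $x'$ are eventually constant because each $A(x,w)$ is finite or cofinite. Row $i$ of $x'$ extends row $i$ of $x$ and depends only on that row, so $A(x',y')=A(x,y)$.
\end{proof}

\subsection{Promises}

\begin{df}[Promises and contexts]
There are three kinds of \emph{promise}.
\begin{enumerate}
\item A \emph{splitting promise} carries a pair $(\Psi,k)$, where $k$ is finite and nonempty and $\Psi$ is a $k$-functional.
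\item A \emph{rule} carries a triple $(D,j,t)$. We associate with it the pair $(\Psi,k)$, where $k=D\cup\{j\}$ and $\Psi(\sigma)=\sigma^{[D]}$.
\item A \emph{reserve} carries a finite set $b$.
\end{enumerate}
Splitting promises and rules are \emph{decoding promises}. Each promise has a serial number, so a new promise differs from all earlier ones even if it carries the same data.

A \emph{context} is a finite sequence $\kappa$ of promises. A set $E\subseteq\omega$ is \emph{$\kappa$-closed} if $D\subseteq E$ implies $j\in E$ for each rule $(D,j,t)$ in $\kappa$. The least $\kappa$-closed superset of a finite set $D$ is finite, and is written $\cl_\kappa(D)$. A front is \emph{$\kappa$-closed} if the agreement set of any two of its members is. To append a \emph{marker} to $\kappa$ is to append a new reserve for $\cl_\kappa(\emptyset)$.
\end{df}

The purpose of a decoding promise is to make $G^{[k]}$ computable from $\Psi(G)$. The purpose of a reserve is to set aside nodes that agree with the nodes in use only on $b$, so that a splitting involving one of them can be used later.

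\begin{df}
A front is \emph{separated} for a decoding promise $(\Psi,k)$ if any two members $x,y$ satisfy $k\subseteq A(x,y)$ or $\Psi(x)\mid\Psi(y)$.

Let $\tau$ be a node and $P$ a promise. A node $x$ \emph{respects} $(\tau,P)$ if
\begin{itemize}
\item $P$ is a decoding promise $(\Psi,k)$, and $\tau^{[k]}\subseteq x^{[k]}$ or $\Psi(\tau)\mid\Psi(x)$; or
\item $P$ is a reserve for $b$, and $A(\tau,x)\subseteq b$.
\end{itemize}
\end{df}

Separation passes to lifts and subsets, and respect passes from $x$ to its extensions. A $\kappa$-closed front is separated for each rule in $\kappa$.

\begin{lem}[Transfer Lemma]\label{l:transfer}
Let $\{x',w'\}$ be a lift of $\{x,w\}$, and let $\tau\supseteq w$. If $P$ is a decoding promise, assume that $\{x,w\}$ is separated for $P$. If $w'$ respects $(\tau,P)$, then so does $x'$.
\end{lem}
\begin{proof}
Let $P$ be a decoding promise $(\Psi,k)$. If $\Psi(x)\mid\Psi(w)$ then $\Psi(x')\mid\Psi(\tau)$. Otherwise $x'^{[k]}=w'^{[k]}$, so also $\Psi(x')=\Psi(w')$, and the claim follows. If $P$ is a reserve, note that $A(\tau,x')\subseteq A(w,x)=A(w',x')$. Hence $A(\tau,x')\subseteq A(\tau,w')$.
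\end{proof}

\section{Site constructions}

\subsection{Definition of site constructions}

The construction is a recursive process that does not consult $C$. It builds a tree of strategies called sites. When a site needs a convergent computation or a splitting above some node, it hands that node to a child, which carries on the construction there on the assumption that none will be found. The array $G$ will be read off from a branch of the tree.

\begin{df}[Sites]
A \emph{site} $q$ is created with a node $\sigma_q$, a context $\kappa_q$ and a binary string $\gamma_q$. It then executes a program in \emph{steps}, each of which leaves it with a \emph{current front}. Its first step sets the current front to $\{\sigma_q\}$. A site has two ways of creating children.
\begin{itemize}
\item It may create a \emph{test site}, which inherits $\gamma_q$. It then pauses until the child \emph{fires}. If that happens, its next step is a \emph{return step}, which replaces the current front by the \emph{output} of the child.
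\item It may create one or two \emph{fork sites}, and then it halts.
\end{itemize}
The root counts as a fork site, with empty node, context and string. The \emph{subtree} of $q$ consists of $q$ and its descendants.

A site may \emph{record} pairs $(\tau,P)$. If $P$ is a reserve, $\tau$ is then a \emph{spare} of $P$. Each formation of a new front, each creation of children, and each act of recording for one promise is a separate step. At most one step is taken per stage. The schedule is such that a site which can take a step eventually does so, unless it is first \emph{stopped} under Definition \ref{d:firing}.
\end{df}

\begin{df}[Tests]
A test site $r$ is created from a context $\kappa$, called its \emph{base}. The current front of the parent is first cut down to one node, which becomes $\sigma_r$. There are two kinds.
\begin{enumerate}
\item A \emph{convergence site} for $(\Psi,m)$ has context $\kappa*M_r$, where $M_r$ is a marker. A node $\sigma$ \emph{passes} its test if $|\Psi(\sigma)|>m$. The output is then $\{\sigma\}$.
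\item A \emph{splitting site} for $(\Psi,b)$ has context $\kappa*M_r*B_r*P_r$. Here $M_r$ is a marker, $B_r$ is a new reserve for $b$, and $P_r$ is a new splitting promise $(\Psi_r,b)$, omitted if $b=\emptyset$. A node $\sigma$ \emph{passes} its test if some spare $\zeta$ of $B_r$ recorded so far satisfies
\[ \zeta^{[b]}\subseteq\sigma^{[b]}\quad\text{and}\quad\Psi(\zeta)\mid\Psi(\sigma). \]
Choose such a $\zeta$. Extend it to a node $\rho$ of length $|\sigma|$ by copying $\sigma$ in the rows in $b$ and adding zeros in the other rows. The output is $\{\sigma*0,\ \rho*\bar b\}$, a pair with agreement set $b$.
\end{enumerate}
In (2), $\Psi_r=\Phi_{e,b}$ for the following machine $e$. On input $m$, it simulates the construction until it finds a spare $\zeta$ of $B_r$ such that $\zeta^{[b]}$ is an initial segment of its oracle and $|\Psi(\zeta)|>m$. It then outputs $\Psi(\zeta)(m)$. The index $e$ is available to the construction by the recursion theorem.
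\end{df}

\begin{df}[Firing]\label{d:firing}
Each test site $r$ fires at most once.

In Settings I and II, the \emph{candidates} for $r$ are the nodes of the sites in its subtree. Immediately after the first step of any site $p$, we check whether $\sigma_p$ passes the test of some test site on the path from the root to $p$, inclusive. If so, the one nearest the root fires, with the output given by $\sigma_p$, and every site in its subtree is stopped for good.

In Setting III, the \emph{candidates} for $r$ are the spares of $M_r$. The site $r$ fires as soon as a candidate recorded so far passes its test. No site is ever stopped.
\end{df}

\begin{df}[Procedures]\label{d:proc}
A site may call the following three procedures on its current front $X$, which will be $\kappa$-closed. The front returned is its new current front.

\medskip\noindent
$\Conv(\kappa,X,v,\Psi,m)$, for $v\in X$.
\begin{enumerate}
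\item Let $Y=\Prep(\kappa,X)$.
\item Create a convergence site for $(\Psi,m)$ with base $\kappa$ and node $v\in Y$. Let $\{v'\}$ be its output.
\item Return the completion of $Y$ along $\{v'\}$.
\end{enumerate}

\noindent
$\Sep(\kappa,X,u,v,\Psi,k)$, for $u,v\in X$ with $b=k\cap A(u,v)\ne k$.
\begin{enumerate}
\item Let $w=u*\bar k$ and $Y=\Prep(\kappa,(X*0)\cup\{w\})$. In $Y$ we have $A(w,u)=k$ and $A(w,v)=b$.
\item Create a splitting site for $(\Psi,b)$ with base $\kappa$ and node $w\in Y$. Let $\{w_0,w_1\}$ be its output. Choose $m$ such that $\Psi(w_0)(m)$ and $\Psi(w_1)(m)$ are defined and different.
\item Let $\{w_0,v'\}$ be the completion of $\{w,v\}$ along $\{w_0\}$, and pass to the front $Z=\{w_0,w_1,v'\}$. Any two distinct members of $Z$ have agreement set $b$.
\item Replace $Z$ by $\Conv(\kappa,Z,v',\Psi,m)$. Choose $i$ with $\Psi(w_i)(m)\ne\Psi(v')(m)$. Then $\{w_i,v'\}$ is a lift of $\{w,v\}\subseteq Y$.
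\item Form the completion of $Y$ along $\{w_i,v'\}$. Then discard $w_i$ and return the rest.
\end{enumerate}

\noindent
$\Prep(\emptyset,X)$ returns $X*0$. The procedure $\Prep(\kappa*P,X)$ depends on $P$.
\begin{itemize}
\item \emph{$P$ is a splitting promise $(\Psi,k)$.} For each pair $u,v\in X$ with $k\not\subseteq A(u,v)$ in turn, replace $X$ by $\Sep(\kappa,X,u,v,\Psi,k)$. Then replace $X$ by $\Prep(\kappa,X)$, record $(x,P)$ for all $x\in X$, and return $X$.
\item \emph{$P$ is a rule $(D,j,t)$.} In Setting I only, first choose $v\in X$ and replace $X$ by $\Conv(\kappa,X,v,\Theta_P,|v|)$. Here $\Theta_P(\sigma)$ is the string of $\ell$ zeros, for the greatest $\ell\le|\sigma|$ such that $\forall m<\ell\ \exists s<|\sigma|\ R(D,j,t,m,s)$. Then, in every setting, replace $X$ by $\Prep(\kappa,X)$, record $(x,P)$ for all $x\in X$, and return $X$.
\item \emph{$P$ is a reserve for $b$.} Let $Y=\Prep(\kappa,(X*0)\cup(X*\bar b))$. Record the members of $Y$ above $X*\bar b$ as spares of $P$, and return the rest of $Y$.
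\end{itemize}
The test sites created by the calls to $\Sep$ and $\Conv$ in $\Prep(\kappa*P,X)$, other than those created within nested calls to $\Prep$, are \emph{issued by} $P$. They have base $\kappa$.
\end{df}

\begin{df}[Requirements]
Fix a recursive list $R_0,R_1,\ldots$ of the following \emph{requirements}: $\mathrm{Rule}(D,j,t)$, $\mathrm{Diff}(e,D,j)$, $\mathrm{Min}(e)$ and $\mathrm{Jump}(e)$, for all $e,j,t$ and finite $D$. In Settings II and III, $\mathrm{Rule}(\emptyset,j,t)$ is omitted, so there every marker is a reserve for $\emptyset$.
\end{df}

\begin{df}[The construction]\label{d:construction}
A fork site $q$ runs Phases 1, 2 and 3 below, and a test site runs Phase 3 only. The \emph{working context} $\kappa$ is initially $\kappa_q$. At the start of each phase the current front has one member, which we call $\sigma$.

\medskip\noindent\emph{Phase 1. Correction.} A promise is \emph{obsolete} if it is the marker of a test site that has already fired. In Settings II and III, a rule $(D,j,t)$ is also obsolete if $R(D,j,t,\gamma)$ fails for some $\gamma\subseteq\gamma_q$. If $\kappa$ has an obsolete promise, delete the first one and everything after it. If it was a rule, append a marker. If it was the marker of a site issued by a splitting promise $(\Psi,k)$, append a new splitting promise $(\Psi,k)$.

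\medskip\noindent\emph{Phase 2. Attention.} Let $n$ be least such that $\kappa$ has no promise of level $n$ (levels are defined below). Act according to $R_n$.
\begin{itemize}
\item $\mathrm{Rule}(D,j,t)$. Append a new rule $(D,j,t)$.
\item $\mathrm{Min}(e)$. Append a new splitting promise $(\Phi_{e,\{0\}},\cl_\kappa(\{0\}))$.
\item $\mathrm{Diff}(e,D,j)$. Let $k=\cl_\kappa(D)$ and $m=|\sigma|$. If $j\notin k$, call
\[ \Conv(\kappa,\{\sigma*0,\sigma*\bar k\},\sigma*0,\Phi_{e,D},m). \]
The two nodes returned give the same value to $\Phi_{e,D}$ at $m$, and have different entries at position $m$ of row $j$. Keep one whose entry differs from that value. Finally, whether or not $j\in k$, append a marker.
\item $\mathrm{Jump}(e)$. Call $\Conv(\kappa,\{\sigma\},\sigma,J_e,0)$ and then append a marker. Here $J_e(\tau)=\langle0\rangle$ if $\{e\}^{\tau^{[0]}}(e)$ converges within $|\tau|$ steps, and $J_e(\tau)$ is empty otherwise.
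\end{itemize}
The site created in line 2 of these calls to $\Conv$ is \emph{issued by} $R_n$.

\medskip\noindent\emph{Phase 3. Fork.} In Setting I, call $\Prep(\kappa,\{\sigma*0\})$. In Settings II and III, call $\Prep(\kappa,\{\sigma*0,\sigma*1\})$. For each node returned, create a fork site with that node and context $\kappa$. The one above $\sigma*i$ has string $\gamma_q*i$.

\medskip
Promises appended in Phase 2, or created for a site issued by $R_n$, have \emph{level} $n$. A promise appended in place of $P$ in Phase 1, or created for a site issued by $P$, has the level of $P$. The promises $M_r,B_r,P_r$ are \emph{owned} by $r$, and those appended in Phases 1 and 2 are owned by $q$.
\end{df}

\subsection{Properties of site constructions}

\subsubsection{Procedures}

Contexts change only by deleting a final segment and appending new promises. Thus a deleted promise never returns, and a promise is preceded by the same promises wherever it occurs. A promise is recorded only in the subtree of its owner. A promise recorded in the subtree of $q$ either belongs to $\kappa_q$ or is owned by a site in that subtree.

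\begin{lem}\label{l:proc}
\begin{enumerate}
\item All nodes arising in the subtree of $q$ extend $\sigma_q$. All nodes arising during a call, or in the subtrees of sites created during it, extend members of the input front.
\item Every call with context $\kappa$ has a $\kappa$-closed input $X$. Unless the calling site is stopped, the call either creates a test site that never fires, or returns a lift of $X$ after finitely many steps.
\item The front returned by $\Prep(\kappa,X)$ is separated for each decoding promise in $\kappa$, and each of its members has been recorded for each such promise.
\item For each member $x$ of that front and each reserve in $\kappa$, say for $b$, the call records a spare $\zeta$ of that reserve with $\zeta^{[b]}=x^{[b]}$.
\item Before a node is recorded as a spare of a reserve, the same site records it for each decoding promise that precedes the reserve.
\end{enumerate}
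\end{lem}
\begin{proof}
Part (1) follows by induction on stages. The nodes of an output extend nodes from the subtree of the test site, and every other new node extends a node of an earlier front of the same call or site.

For closedness, we show at the same time that the set carried by a splitting promise or reserve is closed under the rules that precede it. Such a set is a closure, a copy of an earlier such set with the same predecessors, or an intersection $k\cap A(u,v)$ of closed sets. The inputs formed in Phase 2 are closed by definition. The pair in Phase 3 has agreement set $\emptyset$, which is closed because Settings II and III have no rules with $D=\emptyset$. The new agreement sets introduced by $\Sep$ and by reserves are of the form $k\cap A(u,x)$, $b$ or $b\cap A(x,y)$, so they are closed too.

The rest follows by induction on $|\kappa|$. The procedure $\Prep(\kappa*P,X)$ makes finitely many calls with context $\kappa$, and by Lemma \ref{l:completion} each returns a lift. In the front returned by $\Sep$, $u$ agrees on $k$ with the discarded node $w_i$. Hence $\Psi(u)=\Psi(w_i)$, which is incomparable with $\Psi(v)$. This gives separation for splitting promises, and closedness gives it for rules. Finally, $\Prep(\kappa*P,X)$ does not lengthen any node after its last call to $\Prep(\kappa,\cdot)$. So the nodes it records and returns all belong to the front returned by that call. This gives (3), (4) and (5).
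\end{proof}

\subsubsection{Records are respected}

Order all steps of the construction depth first. That is, list the steps of each site in order of execution, and directly after a step that creates children insert all steps of their subtrees, one child after the other. Call this linear order $\preceq$. It is not the order of the stages. Write $X_\alpha$ for the current front left by step $\alpha$.

\begin{lem}[Respect Lemma]\label{l:respect}
Let $\alpha$ be a step of a site $q$. Let $(\tau,P)$ be recorded at a step $\beta\preceq\alpha$, where $P$ is owned by $q$ or an ancestor of $q$. Then every member of $X_\alpha$ respects $(\tau,P)$.
\end{lem}
\begin{proof}
We first note a fact about forks.
\begin{quote}
$(*)$ Let $p,p'$ be sibling fork sites. Suppose $(\tau,P)$ is recorded in the subtree of $p'$, and $P$ is owned by a proper ancestor of $p'$. Then $\sigma_p$ respects $(\tau,P)$.
\end{quote}
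Indeed, $\tau\supseteq\sigma_{p'}$ and $A(\sigma_p,\sigma_{p'})=\emptyset$, which settles the case of a reserve. A decoding promise $P=(\Psi,k)$ belongs to $\kappa_{p'}$, so $\{\sigma_p,\sigma_{p'}\}$ is separated for it. As $k\neq\emptyset$, we get $\Psi(\sigma_p)\mid\Psi(\tau)$.

We now use induction on the sum of the stages at which $\alpha$ and $\beta$ are taken. For any step $\delta$, let $\delta^-$ be the previous step of the same site, or the step that created the site if $\delta$ is its first. If $\delta$ is a recording step, then $\delta^-$ is its immediate $\preceq$-predecessor, and the nodes recorded belong to $X_{\delta^-}$.

\medskip\noindent\emph{Case 1. $\alpha$ forms a completion}, in line 3 of $\Conv$ or line 3 or 5 of $\Sep$.

Then $\beta\preceq\alpha^-$, so by induction the members of $X_{\alpha^-}$ respect $(\tau,P)$. Let $Y$ be the front returned by $\Prep(\kappa,\cdot)$ in line 1 of this call, at step $\alpha_0$. Let $S\subseteq Y$ be $\{v\}$, $\{w\}$ or $\{w,v\}$ in the three cases respectively. Each new member $x'$ of $X_\alpha$ comes from some $x\in Y$ by completion along a lift $S'\subseteq X_{\alpha^-}$ of $S$.

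If $\beta\preceq\alpha_0$, then $x$ respects $(\tau,P)$ by induction, and hence so does $x'$. Otherwise $\tau$ extends some $y\in S$, by Lemma \ref{l:proc}(1). Moreover $P$ belongs to $\kappa$, because every other promise recorded between $\alpha_0$ and $\alpha$ is owned by a proper descendant of $q$. So $Y$ is separated for $P$ if $P$ is a decoding promise. The lift $y'\in S'$ of $y$ respects $(\tau,P)$, and Lemma \ref{l:transfer} applies.

\medskip\noindent\emph{Case 2. $\alpha$ does not form a completion, and $\beta\preceq\alpha^-$.}

Each member of $X_\alpha$ extends a member of $X_{\alpha^-}$, so the induction hypothesis suffices. It does apply when $\alpha$ is the first step of $q$, since then $P$ cannot be owned by $q$.

\medskip
In what remains we have $\alpha^-\prec\beta\preceq\alpha$, which leaves three cases.

\medskip\noindent\emph{Case 3. $\beta=\alpha$.}

If $P$ is a decoding promise, then $\tau\in X_\alpha$ and $X_\alpha$ is separated for $P$. If $P$ is a reserve for $b$, then $\tau$ has the column $\bar b$ at a position where the members of $X_\alpha$ have the column $0$.

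\medskip\noindent\emph{Case 4. $\alpha$ is the first step of a fork site, and $\beta$ is taken in the subtree of its sibling.}

Apply $(*)$.

\medskip\noindent\emph{Case 5. $\alpha$ is the return step from a test site $r$, and $\beta$ is taken in the subtree of $r$.}

Then $P$ belongs to the base of $r$. We claim the following.
\begin{quote}
$(**)$ Let $B$ be a reserve for $b$ owned by $r$, and let $\zeta$ be a spare of $B$ recorded before $r$ fired. If $\zeta$ does not respect $(\tau,P)$, then $A(\zeta,\tau)\subseteq b$. If moreover $P$ is a decoding promise $(\Psi,k)$, then $k\subseteq b$.
\end{quote}
Let $\delta$ be the step that recorded $\zeta$ as a spare. It is taken at an earlier stage than $\alpha$, and $\delta\ne\beta$. If $\beta\prec\delta$, then $\zeta\in X_{\delta^-}$ respects $(\tau,P)$ by induction. So suppose that $\delta\preceq\beta^-$. By induction $\tau\in X_{\beta^-}$ respects $(\zeta,B)$, that is, $A(\zeta,\tau)\subseteq b$. If $P$ is a decoding promise, then $(\zeta,P)$ was recorded before $\delta$, by Lemma \ref{l:proc}(5). By induction $\tau$ respects this pair too. Hence either $\Psi(\zeta)\mid\Psi(\tau)$, in which case $\zeta$ respects $(\tau,P)$, or $k\subseteq A(\zeta,\tau)\subseteq b$. This proves $(**)$.

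Next we show that the candidate $\sigma$ which made $r$ fire respects $(\tau,P)$. In Setting III, $\sigma$ is a spare of $M_r$, a reserve for $\emptyset$. If $\sigma$ did not respect $(\tau,P)$, then by $(**)$ we would have $A(\sigma,\tau)=\emptyset$, and $P$ would be a reserve since $k\ne\emptyset$ for decoding promises. But then $\sigma$ does respect $(\tau,P)$.

In Settings I and II, $\sigma=\sigma_p$ for a site $p$ in the subtree of $r$. If $\beta$ precedes the first step of $p$ in $\preceq$, use induction. Suppose it does not. The subtree of $r$ was stopped immediately after the first step of $p$. No test site on the path to $p$ had fired earlier, or $p$ would already have been stopped. So none of the sites from $r$ to the parent of $p$ took a step after creating the next site on that path. Thus $\beta$ is taken in the subtree of the sibling of a fork site on that path. By $(*)$, an initial segment of $\sigma_p$ respects $(\tau,P)$.

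If $r$ is a splitting site, it remains to treat the node $\rho\supseteq\zeta$ in the definition of its output. If $\zeta$ respects $(\tau,P)$, so does $\rho$. Otherwise apply $(**)$ to $B_r$, and recall that $\rho^{[b]}=\sigma^{[b]}$. If $P$ is a reserve, then $A(\rho,\tau)\subseteq b$, whence $A(\rho,\tau)\subseteq A(\sigma,\tau)$. If $P$ is a decoding promise, then $\rho^{[k]}=\sigma^{[k]}$. In both cases $\rho$ respects $(\tau,P)$ because $\sigma$ does.
\end{proof}

\subsubsection{Branches}

\begin{df}
A \emph{branch} is an infinite sequence $q_0,q_1,\ldots$ of sites that starts at the root, each $q_{n+1}$ being a child of $q_n$. Its \emph{array} is $G=\bigcup_n\sigma_{q_n}$. A test site is \emph{true} if it never fires, and \emph{false} otherwise. A branch is \emph{good} if
\begin{enumerate}
\item for each context $\kappa$, it contains only finitely many false sites with base $\kappa$; and
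\item in Settings II and III, each $\gamma_{q_n}$ is an initial segment of $C$.
\end{enumerate}
A promise is \emph{permanent} if it belongs to $\kappa_{q_n}$ for almost all $n$.
\end{df}

\begin{lem}\label{l:forks}
Every branch contains infinitely many fork sites. Hence its array is infinite.
\end{lem}
\begin{proof}
Let the weight of a context be the sum of $|k|$ over its decoding promises $(\Psi,k)$. A test site whose parent is a test site is issued by a decoding promise $P$ in the context of the parent. Its own context arises by deleting $P$ and all that follows, and appending reserves and possibly a splitting promise with a smaller set than that of $P$. So the weight drops along any run of consecutive test sites, and such a run is finite. The node of a fork site is longer than that of its parent.
\end{proof}

Each operation on contexts preserves the following form. A context is a concatenation of \emph{blocks} of levels $0,1,\ldots,n-1$, for some $n$, and the block of level $i$ depends on $R_i$ as follows.
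\begin{itemize}
\item For $\mathrm{Rule}(D,j,t)$, it is the rule, or a marker that replaced the rule in Phase 1, or the marker of a site issued by the rule.
\item For $\mathrm{Diff}$ and $\mathrm{Jump}$ requirements, it is a marker appended at the end of Phase 2, or the marker of a site issued by the requirement.
\item For $\mathrm{Min}(e)$, let $\Psi_0=\Phi_{e,\{0\}}$, and let $k_0$ be the closure of $\{0\}$ under the rules in the earlier blocks. There are $p\ge0$, sets $k_0\supsetneq k_1\supsetneq\dots\supsetneq k_p$, and splitting sites $r_h$ for $(\Psi_{h-1},k_h)$, $1\le h\le p$, where $\Psi_h=\Psi_{r_h}$. The block is $M_{r_1}B_{r_1}\cdots M_{r_p}B_{r_p}$ followed by
\begin{itemize}
\item[(a)] a splitting promise $(\Psi_p,k_p)$, or
\item[(b)] the marker of a convergence site for $(\Psi_p,m)$, for some $m$, or
\item[(c)] nothing, in which case $k_p=\emptyset$.
\end{itemize}
\end{itemize}

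\begin{lem}\label{l:limit}
On a good branch the contexts $\kappa_{q_n}$ converge to an infinite sequence of permanent promises, made up of one block for each requirement. No permanent promise is the marker of a false site. In Settings II and III, $t$ is a witness for $(D,j)$ whenever $(D,j,t)$ is a permanent rule.
\end{lem}
\begin{proof}
Suppose that $\kappa\subseteq\kappa_{q_n}$ for all $n\ge n_0$. Then no promise of $\kappa$ is deleted along the branch after $q_{n_0}$. A test site has a new marker, a fork site appends a promise in Phase 2, and a fork child of a test site inherits its context. Hence $\kappa_{q_n}$ properly extends $\kappa$ for $n\ge n_0+2$. Let $P_n$ be the promise that follows $\kappa$ in $\kappa_{q_n}$.

In passing from $q_n$ to $q_{n+1}$, a deletion can begin only at an obsolete promise or at the promise that issues $q_{n+1}$. So $P_{n+1}\ne P_n$ only in two cases. In the first, $P_n$ is the marker of a false site on the branch with base $\kappa$. In the second, $P_n$ is a decoding promise and $P_{n+1}$ is a marker. By goodness the first case occurs finitely often, and after its last occurrence there is at most one more change. So $P_n$ is eventually constant.

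By induction the contexts converge to an infinite sequence. The length of each block is bounded in terms of the earlier blocks, so all levels occur in the limit.

Suppose that one of the last two assertions fails, and take the first permanent promise for which it does. By Lemma \ref{l:forks}, this promise is the first obsolete one at some late fork site on the branch. It is then deleted, a contradiction.
\end{proof}

\section{Initial segments with prescribed jump}

\subsection{Arrays of good branches}

Fix a good branch, with array $G$, and let $\mb g$ be the degree of $G^{[0]}$.

\subsubsection{Computation Lemma}

\begin{lem}[Computation Lemma]\label{l:comp}
If $P=(\Psi,k)$ is a permanent decoding promise and $\Psi(G)$ is total, then $\Psi(G)\equiv_T G^{[k]}$.
\end{lem}
\begin{proof}
We must compute $G^{[k]}\restrict m$ from $\Psi(G)$. Search for a record $(\tau,P)$ with $|\tau|\ge m$ and $\Psi(\tau)\subset\Psi(G)$. The search ends, because the node of every late fork site on the branch is recorded for $P$, by Lemma \ref{l:proc}(3). For the same reason there is a record $(\tau',P)$ with $\tau'\subset G$ and $|\tau'|\ge m$.

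Apply Lemma \ref{l:respect} with $\alpha$ the $\preceq$-later of the two recording steps. It shows that one of $\tau,\tau'$ respects the record of the other. Since $\Psi(\tau)$ and $\Psi(\tau')$ are comparable, so are $\tau^{[k]}$ and $\tau'^{[k]}$. Hence $\tau^{[k]}\restrict m=G^{[k]}\restrict m$.
\end{proof}

\subsubsection{True sites}

\begin{lem}\label{l:true}
Let $r$ be a true site on the branch. In Setting III, assume that $M_r$ is permanent.
\begin{enumerate}
\item If $r$ is a convergence site for $(\Psi,m)$, then $\Psi(G)(m)$ is undefined.
\item If $r$ is a splitting site for $(\Psi,b)$, $B_r$ is permanent and $\Psi(G)$ is total, then $\Psi_r(G)=\Psi(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $\ell$ there are candidates for $r$ that extend $G\restrict\ell$, are tested at arbitrarily late stages, and do not pass. In Settings I and II, take the nodes of late sites on the branch. If one of them passed, that site would be stopped after its first step and would have no child. In Setting III, take the spares of $M_r$ recorded at late forks on the branch, using Lemma \ref{l:proc}(1) and (4). This proves (1).

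For (2), let $\zeta$ be a spare of $B_r$ with $\zeta^{[b]}\subset G^{[b]}$. If $\Psi(\zeta)\not\subset\Psi(G)$, choose $\ell\ge|\zeta|$ with $\Psi(\zeta)\mid\Psi(G\restrict\ell)$. Once $\zeta$ is recorded, every candidate extending $G\restrict\ell$ passes the test, a contradiction. So the machine defining $\Psi_r$ gives no wrong answer with oracle $G^{[b]}$.

By Lemma \ref{l:proc}(1) and (4), late forks on the branch produce spares $\zeta$ of $B_r$ with $\zeta^{[b]}\subset G^{[b]}$ that extend arbitrarily long initial segments of $G$. So the machine answers on every input.
\end{proof}

\subsubsection{The isomorphism}

\begin{pro}\label{p:iso}
The map that sends the join of the elements named in $D$ to the degree of $G^{[D]}$ is an isomorphism from $L$ onto $[\mb 0,\mb g]$.
\end{pro}
\begin{proof}
We use the permanent blocks given by Lemma \ref{l:limit}. Each test site whose marker occurs in them is true and lies on the branch.

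\emph{(i) The block for $\mathrm{Rule}(D,j,t)$ is a rule if and only if $t$ is a witness for $(D,j)$.}
In Settings II and III this follows from Lemma \ref{l:limit}, since a rule with a correct witness is never obsolete on the branch and issues no sites. Consider Setting I. If the block is a rule $P$, then the call to $\Conv$ for $\Theta_P$ returns at every late fork on the branch. So $\Theta_P$ takes arbitrarily long values, and $t$ is a witness. Otherwise the block is the marker of a true convergence site for some $(\Theta_P,m)$. Then $\Theta_P(G)$ is finite by Lemma \ref{l:true}, and $t$ is not a witness.

\emph{(ii) If $D\vdash j$ then $G^{[j]}\le_T G^{[D]}$.}
In Settings II and III the hypothesis implies $D\ne\emptyset$. So in every setting (i) gives a permanent rule $(D,j,t)$, and Lemma \ref{l:comp} gives $G^{[D]}\equiv_T G^{[D\cup\{j\}]}$.

\emph{(iii) If $D\nvdash j$ then $\{e\}^{G^{[D]}}\ne G^{[j]}$ for every $e$.}
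Let $\kappa$ consist of the permanent promises that precede the block for $\mathrm{Diff}(e,D,j)$. By (i), all rules in $\kappa$ hold in $L$, so $j\notin\cl_\kappa(D)$. If the block is the marker of a test site, then $\{e\}^{G^{[D]}}$ is not total, by Lemma \ref{l:true}. Otherwise a site on the branch appended the marker after choosing a node with a disagreement, and before creating the next site on the branch. Then $G$ extends the chosen node.

\emph{(iv) If $\{e\}^{G^{[0]}}$ is total, it is Turing equivalent to $G^{[k]}$ for some finite $k$.}
Consider the block for $\mathrm{Min}(e)$. By Lemma \ref{l:true}(2) and induction, $\Psi_p(G)=\Psi_0(G)=\{e\}^{G^{[0]}}$. Ending (b) is then impossible by Lemma \ref{l:true}(1). With ending (a), Lemma \ref{l:comp} gives $\Psi_p(G)\equiv_T G^{[k_p]}$. With ending (c), $\Psi_p(G)$ is recursive, as is $G^{[\emptyset]}$.

Every element of $L$ is the join of finitely many named elements. By (ii) and (iii) the map is a well-defined order embedding. It takes the top of $L$ to $\mb g$, and by (iv) it is onto $[\mb 0,\mb g]$.
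\end{proof}

\subsection{The Theorems}

\subsubsection{Prescribing the jump}

\begin{lem}\label{l:jump}
In Setting I there is a good branch with $\mb g'=\mb 0'$. In Setting II there is a good branch such that, for every $j$,
\[ (G^{[0]})'\le_T C\oplus\emptyset'\le_T G^{[j]}\oplus\emptyset'. \]
\end{lem}
\begin{proof}
In Setting I put $C=\emptyset$. The root is never stopped. Suppose that $q_n$ is never stopped. By Lemma \ref{l:proc}(2), either it creates a true test site or it creates its fork sites. In the first case let $q_{n+1}$ be that test site. In the second let $q_{n+1}$ be the fork site whose string is an initial segment of $C$. Either way, no test site on the path to $q_{n+1}$ ever fires, so $q_{n+1}$ is never stopped. The resulting branch is good. Firing is a $\Sigma^0_1$ event, so the branch is recursive in $C\oplus\emptyset'$.

To decide whether $e\in(G^{[0]})'$, follow the branch until some $q_n$ creates a site $r$ issued by $\mathrm{Jump}(e)$. This must happen, since $\mathrm{Jump}(e)$ has a permanent block. Ask $\emptyset'$ whether $r$ fires. If it does, then $q_{n+1}$ is created later and $\sigma_{q_{n+1}}$ extends the output of $r$, so $e\in(G^{[0]})'$. If it does not, then $r=q_{n+1}$, and $e\notin(G^{[0]})'$ by Lemma \ref{l:true}(1). Note that in these settings that lemma does not require $M_r$ to be permanent.

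In Setting II the nodes of two sibling fork sites differ in every row. So $G^{[j]}\oplus\emptyset'$ can follow the branch, using $G^{[j]}$ at the forks, and the strings $\gamma_{q_n}$ then spell out $C$.
\end{proof}

\begin{thm}\label{t:low}
Every $\Sigma^0_3$-presentable usl is isomorphic to $[\mb 0,\mb g]$ for some $\mb g$ with $\mb g'=\mb 0'$.
\end{thm}
\begin{proof}
For the trivial usl take $\mb g=\mb 0$. Otherwise apply Lemma \ref{l:settings}, Lemma \ref{l:jump} and Proposition \ref{p:iso} in Setting I.
\end{proof}

\begin{thm}\label{t:jump}
Let $\mb c\ge\mb 0'$, and let $L$ be a nontrivial usl that has a $\Sigma^0_2(\mb c)$ presentation with decidable zero. Then there is a degree $\mb g$ such that $[\mb 0,\mb g]\cong L$ and $\mb x'=\mb x\vee\mb 0'=\mb c$ whenever $\mb 0<\mb x\le\mb g$.
\end{thm}
\begin{proof}
Apply the same three results in Setting II, with $C\in\mb c$. Each nonzero $\mb x\le\mb g$ is the degree of some $G^{[j]}$, so $\mb c\le\mb x\vee\mb 0'\le\mb x'\le\mb g'\le\mb c$.
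\end{proof}

\subsubsection{Generalized high degrees}

\begin{thm}\label{t:high}
Let $\mb c\in\mathrm{GH}_1$, and let $L$ be a nontrivial usl that has a $\Sigma^0_2(\mb c)$ presentation with decidable zero. Then $L\cong[\mb 0,\mb g]$ for some $\mb g\le\mb c$.
\end{thm}
\begin{proof}
Work in Setting III with $C\in\mb c$. By Proposition \ref{p:iso} it suffices to find a good branch recursive in $C$.

Regard the $e$th machine with oracle $C$ as enumerating a set of sites, which it is said to \emph{meet}. Let $Q_e$ be the set of bases of the true test sites that it meets. Then $Q_e$ is r.e.\ in $C\oplus\emptyset'$, uniformly in $e$. Since $(C\oplus\emptyset')'\le_T C'$, the limit lemma gives a $C$-recursive $0,1$-valued function $f$ with $\lim_s f(e,\kappa,s)=Q_e(\kappa)$.

By the recursion theorem, let $e$ be an index of the following procedure. Start with the root $q_0$. Given $q_n$, follow its program. When it creates a test site $r$, with base $\kappa$, meet $r$ and search for $s\ge n$ such that $r$ has fired by stage $s$ or $f(e,\kappa,s)=1$. If $r$ has fired by stage $s$, go on following $q_n$. Otherwise put $q_{n+1}=r$. If $q_n$ creates its fork sites, let $q_{n+1}$ be the one whose string is an initial segment of $C$.

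Every search ends, because if $r$ never fires then $\kappa\in Q_e$. So the procedure defines a branch. To see that the branch is good, fix $\kappa$. If $\kappa\notin Q_e$, then $f(e,\kappa,s)=0$ for all large $s$, so only finitely many sites on the branch have base $\kappa$.

If $\kappa\in Q_e$, the procedure meets a true site $r$ with base $\kappa$, and must put $r$ on the branch. The marker $M_r$ is never obsolete and issues no sites. So as long as it stays in the working context, no site with base $\kappa$ is created. It can be deleted only together with the last promise of $\kappa$, and that promise never returns. Hence $r$ is the last site on the branch with base $\kappa$.
\end{proof}

\subsubsection{Consequences}

\begin{cor}
An usl is isomorphic to $[\mb 0,\mb g]$ for some low $\mb g$ if and only if it is $\Sigma^0_3$-presentable. In particular, if $\mb h''=\mb 0''$ then $[\mb 0,\mb h]\cong[\mb 0,\mb g]$ for some low $\mb g$.
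\end{cor}
\begin{proof}
Combine (F1) and Theorem \ref{t:low}.
\end{proof}

\begin{cor}
Let $L$ be a nontrivial usl with finitely many atoms, in which every nonzero element lies above an atom.
\begin{enumerate}
\item Let $\mb c\ge\mb 0'$. Then $L\cong[\mb 0,\mb g]$ for some $\mb g$ with $\mb g'=\mb c$ if and only if $L$ is $\Sigma^0_2(\mb c)$-presentable.
\item Let $\mb c\in\mathrm{GH}_1$, and suppose $L$ is a lattice. Then $L\cong[\mb 0,\mb g]$ for some $\mb g\le\mb c$ if and only if $L$ is $\Sigma^0_2(\mb c)$-presentable.
\end{enumerate}
\end{cor}
\begin{proof}
In a $\Sigma^0_2(\mb c)$ presentation of $L$, both being zero and lying above one of the atoms are r.e.\ in $\mb c'$. So the presentation has decidable zero, and Theorems \ref{t:jump} and \ref{t:high} apply. For the converses use (F1), noting in (2) that $\mb g''=(\mb g\vee\mb 0')'\le\mb c'$ by (F2).
\end{proof}

\begin{cor}\label{c:conj}
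For every $\mb c\ge\mb 0'$ there is $\mb g\le\mb c$ with $\mb g'=\mb g\vee\mb 0'$ such that $[\mb 0,\mb g]$ is a lattice with no $\Sigma^0_1(\mb c)$ presentation. Thus the Lowness Conjecture is false.
\end{cor}
\begin{proof}
Let $U$ be the complement of $C'$, where $C\in\mb c$. By (F3), $L(U)$ is $\mb c'$-presentable but not $\Sigma^0_1(\mb c)$-presentable. Apply Theorem \ref{t:jump} to $L(U)$.
\end{proof}

\begin{cor}
If $\mb c,\mb d\in\mathrm{GH}_1$ and $[\mb 0,\mb c]\cong[\mb 0,\mb d]$, then $\mb c'=\mb d'$.
\end{cor}
\begin{proof}
Let $U$ be the join of $C'$ and its complement, where $C\in\mb c$. By Theorem \ref{t:high}, $L(U)$ is isomorphic to a principal ideal below $\mb c$, and hence to $[\mb 0,\mb h]$ for some $\mb h\le\mb d$. By (F1) and (F2), $L(U)$ is $\Sigma^0_1(\mb d')$-presentable. By (F3), $U$ is r.e.\ in $\mb d'$, so $\mb c'\le\mb d'$. The other inequality follows by symmetry.
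\end{proof}

\end{document}
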